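\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calO}{\mathcal{O}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}

\title{Hodge Numbers of Calabi--Yau Triple Covers, and the Classification of Ball-Type Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Yu and Zheng that classifies the Calabi--Yau triple covers of $(\PP^1)^n$ with Hodge structures of ball type. One application of Riemann--Roch expresses every Hodge number of the relevant eigenspace as a sum of nonnegative terms, and the classification is read off from this expression. Neither infinitesimal Torelli nor geometric invariant theory is needed.
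\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{section: introduction}

Periods of cyclic covers relate many moduli spaces to quotients of complex hyperbolic balls. Classical instances are points on a line \cite{DM}, cubic surfaces \cite{ACT} and curves of genus four \cite{Kondo}. Calabi--Yau examples in higher dimension were found by Rohde \cite{Rohde}, using the construction of Voisin \cite{Voisin} and Borcea \cite{Borcea}, and by Sheng, Xu and Zuo \cite{SXZ}. Yu and Zheng \cite{YZ} determined all the examples among Calabi--Yau triple covers of $(\PP^1)^n$ with simple normal crossing branch locus. The purpose of this paper is to give a simpler proof of their classification.

Throughout, $Z=(\PP^1)^n$ over $\CC$ with $n\ge 2$, and $L=\calO(1,\dots,1)$. A \emph{partition} of $3L$ is a list $T=(L_1,\dots,L_m)$ of nontrivial line bundles, called its parts, with
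\[
L_j=\calO(a_j^1,\dots,a_j^n),\qquad a_j^i\ge 0,\qquad \sum_{j=1}^m a_j^i=3\quad\text{for each } i.
\]
We often write a part as its vector of degrees. We say that $T$ \emph{refines} $T'$ if the parts of $T$ can be divided into groups whose sums are the parts of $T'$; this includes $T=T'$.

Choose smooth, possibly disconnected, divisors $D_j\in|L_j|$ such that $D=\sum D_j$ is reduced with simple normal crossings. By Bertini's theorem a general choice will do. Taking a cube root of the equation of $D$ gives a cyclic triple cover $Y\to Z$, which is a Calabi--Yau orbifold. Its cohomology has a pure Hodge structure \cite{Steenbrink} and an action of $\mu_3$. A subscript $\chi$ will denote the eigenspace of the tautological character of $\mu_3$, which is the one containing the line $H^{n,0}(Y)$.

The partition $T$ is \emph{of ball type} if $h^{n-q,q}_\chi(Y)=0$ for all $q\ge 2$. The Hodge--Riemann form on $H^n_\chi(Y,\CC)$ then has signature $(1,h^{n-1,1}_\chi)$, so the period domain is a complex hyperbolic ball of dimension $h^{n-1,1}_\chi$.

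The statement of the classification involves one more notion from \cite{YZ}.

\begin{defn}
\label{definition: half twist}
Given a partition on $(\PP^1)^{n-1}$, append a zero to each part and add the new part $(0,\dots,0,3)$. The result is its \emph{Fermat-type half-twist}. We keep this name when the new part is split further, since in every case it contributes three disjoint fibers of the last projection to $D$; see Remark \ref{remark: convention}.
\end{defn}

\begin{thm}[Yu--Zheng {\cite[Theorem 1.4]{YZ}}]
\label{theorem: main}
Up to reordering the parts and the factors of $Z$, the following hold.
\begin{enumerate}[(1)]
\item For $n=2$, every partition is of ball type.
\item For $n=3$, a partition is of ball type if and only if each of its parts has a zero entry, if and only if it refines one of
\begin{enumerate}[(i)]
\item $(3,3,0)+(0,0,3)$;
\item $(3,2,0)+(0,1,3)$;
\item $(2,2,0)+(1,0,2)+(0,1,1)$;
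\item $(2,1,0)+(1,0,2)+(0,2,1)$.
\end{enumerate}
These four are maximal, and their balls have dimensions $9,9,7,6$.
\item For $n=4$, a partition is of ball type if and only if it is a Fermat-type half-twist of a ball-type partition on $(\PP^1)^3$, or it refines
\begin{equation}
\label{equation: star}
(1,3,0,0)+(1,0,3,0)+(1,0,0,3).
\end{equation}
The partition \eqref{equation: star} is maximal, and its ball has dimension $9$.
\item For $n\ge5$, a partition is of ball type if and only if it is a Fermat-type half-twist of a ball-type partition on $(\PP^1)^{n-1}$.
\end{enumerate}
\end{thm}

The only earlier proof we know is the original one \cite[\S\S2--3]{YZ}, which obtains $\sum_{q\ge2}h^{n-q,q}_\chi$ as a difference. It finds $h^{n-1,1}_\chi$ by proving an infinitesimal Torelli theorem and the GIT stability of a general branch divisor, and then counting moduli. It finds $\dim H^n_\chi$ from the topological Euler characteristic of $Y$, which is expanded by logarithmic differentiation into a sum over set partitions. The two expressions are then compared.

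We replace all of these steps by one identity. Put $\ell=c_1(L)$ and $\alpha_j=c_1(L_j)$. Then
\begin{equation}
\label{equation: main}
\sum_{q=0}^n h^{n-q,q}_\chi(Y)\,t^q=\int_Z e^{\ell}\prod_{j=1}^m\frac1{1-u_j},
\qquad
u_j=\sum_{k\ge2}(t+\dots+t^{k-1})\frac{\alpha_j^k}{k!}.
\end{equation}
No cancellation can occur on the right, so it has degree at most one in $t$ exactly when all the classes $\alpha_j^3$ and $\alpha_j^2\alpha_k^2$ vanish. The identity follows in a few lines from the Hirzebruch--Riemann--Roch theorem and two general facts about cyclic covers (Lemma \ref{lemma: EV}). The original proof uses both of these facts as well.

Computing Hodge numbers of cyclic covers by twisted logarithmic forms goes back to Esnault and Viehweg \cite{EV}. The closest calculation to ours is that of Arapura \cite[\S3]{Arapura}, who obtains generating functions in this way when the branch divisor consists of hyperplanes in $\PP^n$ or of fibers in $(\PP^1)^n$. Yu and Zheng apply the Esnault--Viehweg formula to ball-type surfaces in \cite{YZ2}. The multiplicative class and the rescaling used below are taken from Hirzebruch's treatment of the $\chi_y$-genus \cite{Hirzebruch}. The series $(1-t)/(e^{tz}-te^z)$ that appears is the known generating function of the derangement polynomials; see \cite{Brenti}. Our contribution is the observation that, for every $T$, these tools give the positive expression \eqref{equation: main}.

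In \S\ref{section: hodge numbers} we prove \eqref{equation: main}. In \S\ref{section: classification} we deduce from it the numerical criterion of \cite[\S3.3]{YZ} and list the partitions that satisfy it. This last enumeration is elementary, and for $n\ge4$ it rests on the same degree count as in \cite{YZ}.

\section{Hodge Numbers}
\label{section: hodge numbers}

\subsection{Cyclic Covers}
We recall the two standard facts. They hold for any smooth projective $n$-fold $Z$, any ample line bundle $L$, and the cyclic cover $Y$ of degree $d\ge 2$ branched along a reduced simple normal crossing divisor $D\in|dL|$. See \cite[Lemmas 1.2 and 1.5]{Arapura}; the first goes back to \cite[Lemma 3.16]{EV}, and the second is the weak Lefschetz theorem for $Y\to Z$.

\begin{lem}[Esnault--Viehweg]
\label{lemma: EV}
For all $p,q$ we have
\[
H^{p,q}_\chi(Y)\cong H^q\bigl(Z,\Omega^p_Z(\log D)\otimes L^{-1}\bigr),
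\]
and this space is zero if $p+q\ne n$.
\end{lem}

\subsection{The Generating Function}
Let $h_i\in H^2(Z,\RR)$ be the pullback of the class of a point on the $i$-th factor of $Z=(\PP^1)^n$. Then $h_i^2=0$, the squarefree monomials in the $h_i$ form a basis of $H^*(Z,\RR)$, and
\[
\ell=\sum_i h_i,\qquad \alpha_j=\sum_i a_j^ih_i,\qquad \sum_j\alpha_j=3\ell,\qquad \td(Z)=\prod_i(1+h_i)=e^{\ell}.
\]

\begin{prop}
\label{proposition: formula}
The identity \eqref{equation: main} holds for every partition $T$.
\end{prop}

\begin{proof}
Write $P(t)$ for its left side. Both sides are polynomials in $t$, because the $u_j$ are nilpotent, so we may take $t$ to be a real number other than $1$. For a vector bundle $E$ of rank $r$ with Chern roots $x_1,\dots,x_r$, put
\[
\lambda(E)=\prod_{k=1}^r(e^{x_k}-t)=\sum_{p=0}^r(-t)^{r-p}\ch(\wedge^pE).
\]
This class is invertible and multiplicative in short exact sequences, so $\lambda$ extends to the Grothendieck group $K(Z)$. Since $\ch(L^{-1})\td(Z)=1$, Lemma \ref{lemma: EV} and Hirzebruch--Riemann--Roch give $(-1)^{n-p}h^{p,n-p}_\chi=\int_Z\ch(\Omega_Z^p(\log D))$. In other words,
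\[
P(t)=\int_Z\lambda\bigl(\Omega^1_Z(\log D)\bigr).
\]
The residue sequence $0\to\Omega^1_Z\to\Omega^1_Z(\log D)\to\bigoplus_j\calO_{D_j}\to0$ shows that
\[
[\Omega^1_Z(\log D)]=[\Omega^1_Z]+\sum_j\bigl([\calO_Z]-[L_j^{-1}]\bigr)
\]
in $K(Z)$. The Chern roots of $\Omega_Z^1$ are the $-2h_i$, hence
\[
P(t)=\int_Z\prod_{i=1}^n(1-t-2h_i)\prod_{j=1}^m\frac{1-t}{e^{-\alpha_j}-t}.
\]
Now replace each $h_i$ by $(1-t)h_i$. This multiplies the integral by $(1-t)^n$, and it turns the first product into $(1-t)^ne^{-2\ell}$. Cancelling $(1-t)^n$ and using $\prod_je^{\alpha_j}=e^{3\ell}$, we get
\[
P(t)=\int_Ze^{-2\ell}\prod_j\frac{1-t}{e^{(t-1)\alpha_j}-t}
=\int_Ze^{\ell}\prod_j\frac{1-t}{e^{t\alpha_j}-te^{\alpha_j}}.
\]
Finally,
\[
\frac{e^{t\alpha_j}-te^{\alpha_j}}{1-t}=\sum_{k\ge0}\frac{t^k-t}{1-t}\cdot\frac{\alpha_j^k}{k!}=1-u_j.\qedhere
\]
\end{proof}

\section{Classification}
\label{section: classification}

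\subsection{Criterion for Ball Type}
The \emph{support} of the part $L_j$ is the set $S_j=\{i: a_j^i\neq0\}$. A support with exactly two elements will be called an \emph{edge}.

\begin{prop}
\label{proposition: criterion}
A partition is of ball type if and only if
\begin{enumerate}[(a)]
\item every support has at most two elements, and
\item any two edges meet.
\end{enumerate}
In that case the dimension of the ball is the sum, over the parts with two nonzero entries, of the product of those two entries.
\end{prop}

\begin{proof}
The functional $x\mapsto\int_Ze^\ell x$ takes the value $1$ on each squarefree monomial in the $h_i$. A product of classes $\alpha_j$ is a nonnegative combination of these monomials, so the functional is positive on such a product unless the product is zero.

Expand $(1-u_j)^{-1}=1+u_j+u_j^2+\cdots$ in \eqref{equation: main}. The coefficient of $t^2$ in $\prod_j(1-u_j)^{-1}$ is a nonnegative combination of products of the $\alpha_j$, in which every $\alpha_j^3$ and every $\alpha_j^2\alpha_k^2$ occurs with positive coefficient. Thus $h^{n-2,2}_\chi=0$ forces
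\begin{equation}
\label{equation: vanishing}
\alpha_j^3=0\quad\text{and}\quad\alpha_j^2\alpha_k^2=0\qquad\text{for all }j,k.
\end{equation}
Conversely, \eqref{equation: vanishing} gives $u_j=t\alpha_j^2/2$ and $u_ju_k=0$, so that
\[
P(t)=1+t\sum_j\int_Ze^\ell\,\frac{\alpha_j^2}{2},
\]
and $T$ is of ball type.

The class $\alpha_j^3$ is zero exactly when $|S_j|\le2$. Moreover $\alpha_j^2/2$ equals $a_j^ia_j^{i'}h_ih_{i'}$ if $S_j$ is the edge $\{i,i'\}$, and is zero if $|S_j|=1$. So \eqref{equation: vanishing} is equivalent to (a) and (b), and $h^{n-1,1}_\chi$ has the stated value.
\end{proof}

\begin{rmk}
For an arbitrary partition, the coefficient of $t$ in \eqref{equation: main} is
\[
h^{n-1,1}_\chi=\sum_j\int_Ze^\ell(e^{\alpha_j}-1-\alpha_j)=\sum_j\Bigl(\prod_i(1+a_j^i)-1\Bigr)-3n,
\]
in agreement with the count of moduli in \cite[\S3.3]{YZ}. The proof above also shows that the single condition $h^{n-2,2}_\chi=0$ implies ball type.
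\end{rmk}

\subsection{The List of Partitions}

\begin{proof}[Proof of Theorem \ref{theorem: main}]
We apply Proposition \ref{proposition: criterion}. For $n=2$, conditions (a) and (b) always hold.

\smallskip
\emph{Case $n=3$.} Condition (b) always holds, and (a) says that each part has a zero entry. This is true for every refinement of (i)--(iv). Conversely, suppose each part has a zero entry. Sort the parts into three groups according to the position of a chosen zero, and add up each group. Then $T$ refines the partition given by the nonzero rows of a nonnegative integer matrix
\[
\begin{pmatrix}a&b&0\\3-a&0&c\\0&3-b&3-c\end{pmatrix}.
\]
Permuting the coordinates preserves this shape, up to the order of the rows.

If some entry is $3$, we may assume $a=3$. Adding the last two rows, we see that $T$ refines $(3,b,0)+(0,3-b,3)$. Exchanging the first and third coordinates replaces $b$ by $3-b$, so we may take $b=3$ or $b=2$. These are (i) and (ii).

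If no entry is $3$, each column consists of $0,1,2$ in some order. When some row contains two $2$'s, we may assume $a=b=2$. Exchanging the first two coordinates replaces $c$ by $3-c$, so we may take $c=2$, which is (iii). Otherwise each row contains exactly one $2$. We may then assume $(a,b)=(2,1)$, and the second row forces $c=2$, which is (iv).

\smallskip
\emph{Case $n\ge4$.} A half-twist only appends zeros and adds parts with one nonzero entry. It therefore satisfies (a) and (b) if and only if the original partition does. Every refinement of \eqref{equation: star} satisfies (a) and (b) as well, since each of its supports lies in a set $\{1,i\}$. It remains to show that a ball-type partition $T$ which is not a half-twist has $n=4$ and refines \eqref{equation: star}.

If an index $i$ lies on no edge, then by (a) all supports containing $i$ equal $\{i\}$, and $T$ is a half-twist. So the edges cover $\{1,\dots,n\}$. We claim that they have a common element. If not, let $\{1,2\}$ be an edge. By (b), an edge avoiding $1$ may be taken to be $\{2,3\}$, and then an edge avoiding $2$ must be $\{1,3\}$. No edge containing $4$ meets all three of these, a contradiction.

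We may thus assume that the edges are $\{1,2\},\dots,\{1,n\}$. Then
\[
3=\sum_ja_j^1\ge n-1\ge3.
\]
Hence $n=4$, and exactly three parts have nonzero first entry. Each of them has first entry $1$, and their supports are $\{1,2\},\{1,3\},\{1,4\}$. Every other part has support $\{2\}$, $\{3\}$ or $\{4\}$. For $i=2,3,4$, add up the parts whose support contains $i$. The result is \eqref{equation: star}.

\smallskip
\emph{Maximality and dimensions.} In (i)--(iv) and in \eqref{equation: star}, the sum of any two parts has three nonzero entries, so no coarser partition is of ball type. By Proposition \ref{proposition: criterion}, the five balls have dimensions
\[
9,\qquad 6+3=9,\qquad 4+2+1=7,\qquad 2+2+2=6,\qquad 3+3+3=9.\qedhere
\]
\end{proof}

\begin{rmk}
\label{remark: convention}
Splitting a part with one nonzero entry changes neither the possible divisors $D$ nor the covers $Y$. The tables in \cite{YZ} do not distinguish partitions that differ in this way, and Definition \ref{definition: half twist} makes that convention explicit. It is needed for the statement: the partition
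\[
(3,3,0,0)+(0,0,1,0)+(0,0,2,0)+(0,0,0,1)+(0,0,0,2)
\]
is of ball type and does not refine \eqref{equation: star}, yet none of its parts is a permutation of $(0,0,0,3)$.
\end{rmk}

\end{document}
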